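\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb CP^1}
\newcommand{\Lef}{\mathbf L}
\newcommand{\Pt}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mod}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\defin}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{mainthm}[prop]{Main Theorem}
\newtheorem{assn}[prop]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title[Singular fibers of irregular Hitchin systems]
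{Singular Hitchin fibers for irregular Higgs bundles with two poles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanics, Stipsicz and Szab\'o determined the singular Hitchin fibers of the
two-dimensional moduli spaces of rank-$2$ irregular Higgs bundles with two
poles on the projective line. We give a short proof of their theorem. Hecke
transformations and a normal form for polynomial matrices identify the stable
moduli space with an open subset of the family of its own spectral curves. The
singular fibers are then read off from the zeros of a quartic. The
wall-crossing theorem follows as well, and one entry of the original list is
corrected.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A moduli space of Higgs bundles with prescribed irregular singularities on a
curve is fibered over an affine space by the characteristic polynomial, as in
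Hitchin's construction \cite{Hit}. The smallest examples are elliptic surfaces
attached to the Painlev\'e equations. For these one can ask exactly which
singular fibers occur for given polar data.

We consider a rank-$2$ bundle $\E$ of degree $d$ on $\PP$ with a Higgs field
\[
 \theta\colon\E\to\E\otimes K(D),\qquad D=m_1q_1+m_2q_2,\qquad
 (m_1,m_2)=(2,2)\ \text{ or }\ (3,1).
\]
The polar part of $\theta$ is fixed. At each pole its leading term is either
regular semisimple or a Jordan block, which gives seven cases up to symmetry.
Parabolic weights define moduli spaces $\Mod^s\subset\Mod^{ss}$ of stable and
semi-stable objects, with a Hitchin map $h$ to the affine line. Our purpose is
to give a new proof of the following result of Ivanics, Stipsicz and Szab\'o
\cite{ISS}.

\begin{mainthm}\label{thm:main}
In all seven cases, the classes of the singular fibers of $h$ in the
Grothendieck ring of varieties are determined by explicit polynomial conditions
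on the polar part, together with the position of the weights with respect to
the walls.
\end{mainthm}

Section~\ref{sec:precise} gives the full statement, including the biregular
type of the fibration and the fiber at infinity. In one subcase the classes
printed in \cite{ISS} are too large by one point. There we prove the corrected
statement, see Remark~\ref{rem:compare}.

The proof has three steps.
\begin{enumerate}
\item The polar part fixes four of the five coefficients of the quartic
$(\tr\theta)^2-4\det\theta$. The spectral curves therefore form a pencil
$y^2=f_t(x)$, whose singular members are found by differentiating once.
\item In degree $-1$, a slope stable Higgs bundle has a normal form whose
parameters are a point of its spectral curve.
\item Hecke transformations at the poles reduce every degree and every choice of
weights to the second step, over the whole Hitchin base at once.
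\end{enumerate}

\subsection{Wall-crossing}
A Higgs bundle with reducible spectral curve has two quotient Higgs line
bundles. Their degrees form its \defin{bidegree} $(\delta_+,\delta_-)$. They
carry total weights $\alpha_+$ and $\alpha_-$, given in
Definition~\ref{def:special}, and the \defin{walls} of the curve are defined by
$\alpha_+\in\Z$. We also recover \cite[Theorem~1.3]{ISS}.

\begin{thm}\label{thm:wall}
The Hitchin fiber over a reducible spectral curve has the same class on the two
sides of a wall. When $\alpha_+$ increases through an integer, with $d$ fixed,
the bidegrees of its strata change from $(\delta_+,\delta_-)$ to
$(\delta_+-1,\delta_-+1)$.
\end{thm}

\subsection{Relation to earlier work}
To our knowledge, the proof in \cite{ISS} is the only earlier proof of the full
statement. It uses analytic existence theorems for the moduli spaces, the
spectral correspondence of \cite{Sz} on an eightfold blow-up of a Hirzebruch
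surface, and the list of configurations of singular fibers on rational elliptic
surfaces \cite{Per}. It then classifies the torsion-free sheaves on each
singular curve. None of these ingredients is needed here, and we use no result
of \cite{ISS}.

The normal form in the second step is known. It is the genus one case of the
Jacobi--Mumford description of hyperelliptic Jacobians \cite{Mum,Bea}. Rayan
\cite[Section~7]{Ray} used it to identify the moduli space of trace-free
co-Higgs bundles of rank $2$ and odd degree on $\PP$ with the universal spectral
curve; see \cite{Ray2} for generalizations. We reprove this in
Lemma~\ref{lem:normal}. Chen and Li \cite[Section~2.2]{CL} express irregular
polar conditions through the determinant, as we do in Lemma~\ref{lem:pair}, and
use polynomial matrices to study the smooth Hitchin fibers. Nakamura \cite{Nak}
finds the fibers at infinity of Painlev\'e spectral pencils from Weierstrass
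forms, and we follow that method. The polynomials $W$ below occur in
\cite[Sections~5 and~6]{ISS}, and Hecke transformations are applied to a single
fiber in \cite[Subsection~8.5]{ISS}. Our contribution is the global reduction of
all weights to Rayan's model, which then also describes the walls and the
degenerate cases.

Sections~\ref{sec:prep} and~\ref{sec:pencil} introduce the pencil and the
elliptic surface. Sections~\ref{sec:22} and~\ref{sec:31} list the singular
spectral curves. Section~\ref{sec:moduli} identifies the moduli spaces.

\section{Precise form of the Main Theorem}\label{sec:precise}

Let $z_j$ be an affine coordinate centered at $q_j$, with $z_1z_2=1$. We require
that in some frame near $q_j$
\begin{equation}\label{eq:polar}
 \theta=\bigl(\Theta_j+O(z_j^{m_j})\bigr)\,z_j^{-m_j}dz_j .
\end{equation}
The matrix $\Theta_1$ is of type $(S)$ or $(N)$, and $\Theta_2$ is of type $(s)$
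or $(n)$, with the parameters of \cite{ISS}:
\[
\begin{array}{c|c|c}
 &(2,2)&(3,1)\\ \hline
(S)&\diag(a_\pm+\lambda_\pm z_1)&\diag(a_\pm+b_\pm z_1+\lambda_\pm z_1^2)\\[3pt]
(N)&\begin{pmatrix}a_{-4}&1\\ a_{-3}z_1&a_{-4}+a_{-2}z_1\end{pmatrix}&
\begin{pmatrix}b_{-6}&1\\ b_{-5}z_1+b_{-3}z_1^2&b_{-6}+b_{-4}z_1+b_{-2}z_1^2\end{pmatrix}\\[10pt]
(s)&\diag(b_\pm+\mu_\pm z_2)&\diag(\mu_\pm)\\[3pt]
(n)&\begin{pmatrix}b_{-4}&1\\ b_{-3}z_2&b_{-4}+b_{-2}z_2\end{pmatrix}&
\begin{pmatrix}b_{-1}&1\\0&b_{-1}\end{pmatrix}
\end{array}
\]
Put
\begin{gather*}
 A=a_--a_+,\qquad B=b_--b_+,\qquad L=\lambda_--\lambda_+,\qquad M=\mu_--\mu_+,\\
 Q=8b_{-5},\qquad R=b_{-4}^2+4b_{-3}.
\end{gather*}
The two cases with a simple pole of type $(n)$ are called \defin{degenerate},
and in them we set $M=0$. Semisimple leading terms are required to have distinct
eigenvalues. The traces of the two residues add up to zero, as the residue
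theorem demands.

\begin{assn}\label{assn}
For $(2,2)$ we have $a_{-3}\ne0$ in type $(N)$ and $b_{-3}\ne0$ in type $(n)$.
For $(3,1)$ we have $Q\neq0$ in type $(N)$.
\end{assn}

This holds exactly when the generic Hitchin fiber is an elliptic curve, by
Theorem~\ref{thm:structure} and Remark~\ref{rem:nonelliptic}.

The eigenvalue with label $\pm$ at $q_j$ has a weight $\alpha^j_\pm\in[0,1)$,
with $\alpha^j_+=\alpha^j_-$ for a Jordan block. The four weights add up to
$-d$, so the parabolic degree is zero.

\begin{defn}\label{def:special}
We shall see that a reducible spectral curve occurs only if $q_1$ has type
$(S)$, and consists of two sections of $K(D)$. Let $\eps=\pm$ be the label of
the eigenvalue at $q_2$ that lies on the same section as $a_+$. (In a degenerate
case either label will do.) Set
\[
 \alpha_+=\alpha^1_++\alpha^2_\eps,\qquad \alpha_-=\alpha^1_-+\alpha^2_{-\eps}.
\]
The curve is \defin{special} if $\alpha_+\in\Z$. The weights are \defin{generic}
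if no spectral curve is special.
\end{defn}

Let $Y\to\C$ be the family of spectral curves over the Hitchin base. We write
$Y_t$, $\Mod_t^s$, $\Mod^{ss}_t$ for the fibers over $t$, and $\Lef$, $\Pt$ for
the classes of a line and a point. In Kodaira's notation, $I_1$ is a nodal and
$II$ a cuspidal rational curve. The curves $I_2$ and $III$ consist of two smooth
rational curves, meeting in two points and in one point of tangency
respectively. A small circle, as in $I_1^\circ$, indicates that $Y_t$ contains a
singular point of the surface $Y$.

\begin{thm}\label{thm:structure}
\begin{enumerate}
\item The surface $Y$ is smooth, except for one ordinary double point $P$ in the
degenerate cases. Its minimal resolution is the complement of one fiber
$F_\infty$ in a relatively minimal rational elliptic surface.
\item For generic weights, $\Mod^s=\Mod^{ss}$ is biregular over $\C$ to $Y$, or
to $Y\setminus\{P\}$ in the degenerate cases. For other weights, $\Mod^s$ is
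obtained from $Y$ by deleting one component of each special curve, and
$\Mod^{ss}$ by contracting these components.
\item The Hitchin fibers over singular spectral curves have the following
classes. The first row applies if $Y_t$ is not special, and the other two if it
is.
\end{enumerate}
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccc|cccc}
Y_t&I_1&II&I_2&III&I_1^\circ&II^\circ&I_2^\circ&III^\circ\\ \hline
{[\Mod^s_t]=[\Mod^{ss}_t]}&\Lef&\Lef+\Pt&2\Lef&2\Lef+\Pt&\Lef-\Pt&\Lef&2\Lef-\Pt&2\Lef\\ \hline
{[\Mod^s_t]}&&&\Lef-\Pt&\Lef&&&\Lef-\Pt&\Lef\\
{[\Mod^{ss}_t]}&&&\Lef&\Lef+\Pt&&&\Lef&\Lef+\Pt
\end{array}
\]
\end{thm}

The next two theorems say which curves occur.

\subsection{Results in the Painlev\'e III cases}
Define
\[
\Delta=\begin{cases}
4(LM-4AB)^3-27AB(L^2-M^2)^2&\text{in case }(Ss),\\
4A^3b_{-3}(2L^3-27Ab_{-3})&\text{in case }(Sn),\\
4B^3a_{-3}(2M^3-27Ba_{-3})&\text{in case }(Ns).
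\end{cases}
\]
The first expression expands to the polynomial $\Delta$ of
\cite[Theorem~2.1]{ISS}.

\begin{thm}\label{thm:22}
For $D=2q_1+2q_2$, the fiber at infinity and the singular curves $Y_t$ are as
follows.
\[
\begin{array}{l|c|l|l}
\text{case}&F_\infty&\text{condition}&\text{singular curves}\\ \hline
(Ss),\ PIII(D6)&I_2^*&\Delta=0,\ L^2=M^2\ (\text{then }L\ne0)&III+I_1\\
&&\Delta=0,\ L^2=-M^2\ne0,\ M^3=8ABL&2\,II\\
&&\Delta=0,\ \text{otherwise}&II+2I_1\\
&&\Delta\ne0,\ L=M=0&2I_2\\
&&\Delta\ne0,\ L^2=M^2\ne0&I_2+2I_1\\
&&\Delta\ne0,\ L^2\ne M^2&4I_1\\ \hline
(Sn)\text{ or }(Ns),&I_3^*&\Delta=0&II+I_1\\
\quad PIII(D7)&&\Delta\ne0&3I_1\\ \hline
(Nn),\ PIII(D8)&I_4^*&&2I_1
\end{array}
\]
\end{thm}

\subsection{Results in the Painlev\'e II and IV cases}
In case $(Ss)$ put
\[
\Delta=48A^4(L^2+3M^2)^2+64A^3B^2L(L^2-9M^2)+24A^2B^4(L^2+3M^2)-B^8 .
\]
In case $(Sn)$ put $\Delta=4A^2(B^2-6AL)$, and in case $(Ns)$ put
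$\Delta=M^2(27M^2Q^2-4R^3)$.

\begin{thm}\label{thm:31}
For $D=3q_1+q_2$, the fiber at infinity and the singular curves $Y_t$ are as
follows.
\[
\begin{array}{l|c|l|l}
\text{case}&F_\infty&\text{condition}&\text{singular curves}\\ \hline
(Ss),\ PIV&\widetilde E_6&L^2=M^2,\ B^2=4AL\ (\text{then }\Delta=0)&III+I_1\\
&&L^2=M^2,\ B^2=-12AL\ (\text{then }\Delta=0)&I_2+II\\
&&L^2=M^2,\ \text{otherwise}\ (\text{then }\Delta\ne0)&I_2+2I_1\\
&&L^2\ne M^2,\ \Delta\ne0&4I_1\\
&&L^2\ne M^2,\ \Delta=0,\ B=0&2\,II\\
&&L^2\ne M^2,\ \Delta=0,\ B\ne0&II+2I_1\\ \hline
(Sn),&\widetilde E_6&L=0,\ \Delta=0&III^\circ\\
\text{degenerate }PIV&&L=0,\ \Delta\ne0&I_2^\circ+I_1\\
&&L\ne0,\ B^2=-2AL\ (\text{then }\Delta\ne0)&II^\circ+I_1\\
&&L\ne0,\ \Delta=0&I_1^\circ+II\\
&&L\ne0,\ \text{otherwise}&I_1^\circ+2I_1\\ \hline
(Ns),\ PII&\widetilde E_7&\Delta=0&II+I_1\\
&&\Delta\ne0&3I_1\\ \hline
(Nn),&\widetilde E_7&R=0&II^\circ\\
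\text{degenerate }PII&&R\ne0&I_1^\circ+I_1
\end{array}
\]
\end{thm}

\begin{remark}\label{rem:compare}
These three theorems give Theorems~2.1--2.7 of \cite{ISS}. Part (2) of
Theorem~\ref{thm:structure} specifies the sense in which the moduli space is an
elliptic surface in the degenerate cases and on the walls. In the configuration
$2I_2$ each curve has its own walls, as is noted in \cite[Section~9]{ISS}.

There is one discrepancy. For a special curve of type $I_2^\circ$,
\cite[Theorem~2.5(3)(b)]{ISS} states $[\Mod^s_t]=\Lef$ and
$[\Mod_t^{ss}]=\Lef+\Pt$. The correct classes are $\Lef-\Pt$ and $\Lef$. The
proof of \cite[Lemma~10.2]{ISS} counts as stable a spectral sheaf that is not
locally free at the node other than $P$. On a wall such a sheaf is never stable,
in agreement with \cite[Subsection~9.2]{ISS}. In our model it is that node
itself, which lies on the deleted component.
\end{remark}

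\section{Preparatory material}\label{sec:prep}

\subsection{Stability}
Let $\F\subset\E$ be a $\theta$-invariant line subbundle. At each pole it lies
in a generalized eigenspace of the leading term and inherits its weight. The
\defin{parabolic degree} of $\F$ is $\deg\F$ plus these two weights. The Higgs
bundle is \defin{stable} if this number is negative for every $\F$, and
\defin{semi-stable} if it is never positive. If a semi-stable Higgs bundle has
an $\F$ of parabolic degree zero, it is strictly semi-stable, with graded object
$\F\oplus\E/\F$. Two such bundles are \defin{S-equivalent} if their graded
objects are isomorphic.

The moduli space $\Mod^s$ of stable objects is open in $\Mod^{ss}$. The
remaining points of $\Mod^{ss}$ are the S-equivalence classes of strictly
semi-stable objects. The algebraic structure at these points does not affect the
classes of the fibers; we describe it in Subsection~\ref{ss:contract}.

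\subsection{The Hitchin base}
Write $z=z_2$ and $m=m_2$, so that $q_1=\infty$ and $q_2=0$. Trivialize $K(D)$
over $\C$ by $\kappa=-z^{-m}dz$. Since $z_1^{-m_1}dz_1=z^2\kappa$, this
identifies $K(D)$ with $\OO(2)$. We regard sections of $\OO(k)$ as polynomials
of degree at most $k$, and count their zeros on $\PP$. Put
\[
 \phi=(\tr\theta)\,\mathrm{Id}-2\theta .
\]
Then $\phi$ is trace-free and $\phi^2=f\cdot\mathrm{Id}$, where
$f=(\tr\theta)^2-4\det\theta$ is a section of $\OO(4)$.

The following table defines quartics $f_t=f_0+tz^m$. It also lists the
polynomials $W=zf_t'-mf_t$, which do not depend on $t$. We omit case $(Sn)$ of
$(2,2)$, which becomes $(Ns)$ on exchanging the poles. The last two rows include
the degenerate cases, with $M=0$.
{\small
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{l|l|l}
&f_t&W\\ \hline
D6&A^2z^4+2ALz^3+tz^2+2BMz+B^2&2(A^2z^4+ALz^3-BMz-B^2)\\
D7&4a_{-3}z^3+tz^2+2BMz+B^2&2(2a_{-3}z^3-BMz-B^2)\\
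D8&4a_{-3}z^3+tz^2+4b_{-3}z&4z(a_{-3}z^2-b_{-3})\\
PIV&A^2z^4+2ABz^3+(B^2+2AL)z^2+tz+M^2&3A^2z^4+4ABz^3+(B^2+2AL)z^2-M^2\\
PII&\frac12Qz^3+Rz^2+tz+M^2&Qz^3+Rz^2-M^2
\end{array}
\]}%
By a \defin{pair} we mean a rank-$2$ bundle $\E$ with a trace-free
$\phi\colon\E\to\E(2)$ such that $\phi^2=f_t\cdot\mathrm{Id}$ for some $t$.

\begin{lem}\label{lem:pair}
The assignment $\theta\mapsto\phi$ identifies Higgs bundles satisfying
\eqref{eq:polar} with pairs satisfying $\phi(q_1)\ne0$ and $\phi(q_2)\ne0$. This
also holds in families, and the Hitchin map is the function $t$.
\end{lem}

\begin{proof}
A $2\times2$ matrix over a local ring whose reduction is not scalar has a cyclic
vector. It is therefore conjugate to the companion matrix of its characteristic
polynomial. No $\Theta_j(0)$ is scalar. Hence \eqref{eq:polar} holds if and only
if $\phi(q_j)\ne0$ and the matrix $z_j^{m_j}\theta/dz_j$ has the same trace and
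the same discriminant $\tr^2-4\det$ as $\Theta_j$ modulo $z_j^{m_j}$.

The conditions on the trace prescribe the polar parts of the differential
$\tr\theta$. They have exactly one solution, because the residues add up to
zero. The conditions on the discriminant prescribe the top $4-m$ and the bottom
$m$ coefficients of $f$. The discriminant of $\diag(u,v)$ is $(u-v)^2$, and that
of $\left(\begin{smallmatrix}u&1\\ w&u+v\end{smallmatrix}\right)$ is $v^2+4w$.
This gives the table.
\end{proof}

The table and our hypotheses show that
\begin{equation}\label{eq:simple}
\text{\emph{no $f_t$ has a multiple zero at a pole, except $f_0$ at $q_2$ in the
degenerate cases.}}
\end{equation}
A zero of $\phi$ is a multiple zero of $f_t$. So the conditions $\phi(q_j)\ne0$
are automatic, with the same exception.

\subsection{Higgs subbundles}\label{ss:sub}
On an invariant line subbundle, $\phi$ acts by a section $g$ of $\OO(2)$ with
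$g^2=f_t$. Thus a pair is stable unless $f_t$ is a square. A square has no
simple zero, so squares occur only in the rows $D6$ and $PIV$. Choose the sign
of $g$ so that its leading coefficient is $A$. Comparing coefficients, we find
that the squares are exactly those given by
\begin{equation}\label{eq:g}
 L+\eps M=0,\qquad
 g=\begin{cases}Az^2+Lz-\eps B&\text{in row }D6,\\ Az^2+Bz+L&\text{in row }PIV,\end{cases}
\end{equation}
with $\eps=\pm1$. There are two squares in row $D6$ when $L=M=0$, and at most
one otherwise.

If $f_t=g^2$, there are exactly two invariant line subbundles,
$\F_\pm=\ker(\phi\mp g)$. On the eigenline labeled $+$, the field $\phi$ acts by
$A\,z^2\kappa$ at $q_1$, and at $q_2$ by $-B\kappa$ or $-M\kappa$ in the
respective rows. So $\eps$ is the sign of Definition~\ref{def:special}, and
\begin{equation}\label{eq:stab}
 \text{the parabolic degree of $\F_\pm$ is }\deg\F_\pm+\alpha_\pm .
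\end{equation}
We use this formula to define stability also for pairs with $\phi(q_2)=0$.

\section{The pencil of spectral curves}\label{sec:pencil}

With the eigenvalue $y$ of $\phi$ as fiber coordinate, the family of spectral
curves is
\[
 Y=\{(x,y,t):y^2=f_t(x)\}\subset\operatorname{Tot}\OO(2)\times\C .
\]

\subsection{Singular members}
Over a zero of $f_t$ of order $k$, the curve $Y_t$ has the local form
$y^2=x^k$. Four simple zeros give a smooth curve of genus one. For the
multiplicities $(2,1,1)$ and $(3,1)$, the normalization is a double cover of
$\PP$ with two branch points, so it is rational. If $f_t=g^2$, the curve is the
union of the sections $\Gamma_\pm=\{y=\pm g(x)\}$. We obtain
\begin{equation}\label{eq:types}
\begin{array}{c|cccc}
\text{zeros of }f_t&(2,1,1)&(3,1)&(2,2)&(4)\\ \hline
Y_t&I_1&II&I_2&III\\
{[Y_t]}&\Lef&\Lef+\Pt&2\Lef&2\Lef+\Pt
\end{array}
\end{equation}
Call $f_t$ \defin{exceptional} if it is a square, or if $t=0$ in a degenerate
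case.

\begin{lem}\label{lem:W}
Each $x\in\C^\times$ is a zero of exactly one $f_t$, and
$\ord_xf_t=1+\ord_xW$. The nonzero roots of $W$ at which no exceptional quartic
vanishes are simple or double. They correspond bijectively to the singular
curves $Y_t$ with $f_t$ not exceptional. A simple root gives $I_1$ and a double
root gives $II$.
\end{lem}

\begin{proof}
The first claim follows from $f_t/z^m=t+f_0/z^m$ and $(f_t/z^m)'=W/z^{m+1}$. A
quartic that is not exceptional is not a square, so it has at most one multiple
zero, of order $2$ or $3$. By \eqref{eq:simple} this zero lies in $\C^\times$.
Now apply \eqref{eq:types}.
\end{proof}

\subsection{The fiber at infinity}
A quartic $\sum r_iz^i$ has the invariants
\begin{align*}
 \cI&=12r_0r_4-3r_1r_3+r_2^2,\\
 \cJ&=72r_0r_2r_4+9r_1r_2r_3-27r_1^2r_4-27r_0r_3^2-2r_2^3,
\end{align*}
and its discriminant is $(4\cI^3-\cJ^2)/27$. We use three classical facts.
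\begin{enumerate}
\item[(a)] Over a field of characteristic zero, the Jacobian of the genus one
curve $y^2=\sum r_ix^i$ is $v^2=u^3-27\cI u-27\cJ$ (Hermite and Weil, see
\cite{An}).
\item[(b)] If $\cI,\cJ\in\C[t]$, the Kodaira fiber of this cubic at $t=\infty$
is given by the orders of vanishing $(4-\deg\cI,\,6-\deg\cJ)$. It is some
$I_n^*$ for $(2,3)$, it is $\widetilde E_6$ for $({\ge}3,4)$, and it is
$\widetilde E_7$ for $(3,{\ge}5)$ \cite[Lecture~IV]{Mir}.
\item[(c)] The Euler numbers of the fibers of a relatively minimal rational
elliptic surface add up to $12$, and $I_n^*$ has Euler number $n+6$ \cite{Mir}.
\end{enumerate}

\begin{prop}\label{prop:surface}
Theorem~\ref{thm:structure}(1) holds, and $F_\infty$ has the type stated in
Theorems~\ref{thm:22} and~\ref{thm:31}.
\end{prop}

\begin{proof}
Over $x\in\C^\times$ the surface $Y$ is the graph $t=(y^2-f_0(x))/x^m$. So it is
rational, and smooth there. Over the poles the curves $Y_t$ are smooth by
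\eqref{eq:simple}, except at $P=(0,0,0)$ in the degenerate cases. At $P$ the
equation is $y^2=x\,(t+f_0(x)/x)$, an ordinary double point.

The generic fiber is smooth of genus one by Lemma~\ref{lem:W}. A point over
$x=\infty$ gives a section, since $f_t(\infty)$ does not depend on $t$. The form
$dx\wedge dt/y$ is regular and nowhere zero on the smooth locus; up to sign it
has the same expression in the chart $(1/x,y/x^2,t)$. It remains so on the
minimal resolution of an ordinary double point. By adjunction, the resolution
contains no $(-1)$-curve. Complete it to a smooth projective surface over $\PP$
and contract the $(-1)$-curves in the fiber over $t=\infty$. This proves the
first claim.

Because of the section, the generic fiber is its own Jacobian, so (a) and (b)
apply. For $(3,1)$ we have $r_1=t$. In type $(S)$ we have $r_4\ne0$, hence
$\deg\cI\le1$ and $\deg\cJ=2$, and $F_\infty$ is $\widetilde E_6$. In type $(N)$
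we have $r_4=0\ne r_3$, hence $\deg\cI=1$ and $\deg\cJ\le1$, and $F_\infty$ is
$\widetilde E_7$.

For $(2,2)$ we have $r_2=t$, hence $\deg\cI=2$ and $\deg\cJ=3$, and $F_\infty$
is some $I_n^*$. The Euler number of $Y_t$ is the sum of $\ord_xf_t-1$ over the
zeros $x$ of $f_t$. By Lemma~\ref{lem:W} these Euler numbers add up to the
number of nonzero roots of $W$, counted with multiplicity. This number is
$4,3,2$ in the rows $D6,D7,D8$, so (c) gives $n=2,3,4$.
\end{proof}

\section{Poles of order $2$ and $2$}\label{sec:22}

In this section and the next, we treat the exceptional quartics by
\eqref{eq:types} and the remaining roots of $W$ by Lemma~\ref{lem:W}.

\begin{proof}[Proof of Theorem~\ref{thm:22}]
\emph{Case $(Ss)$.} The quartic $W/2$ does not vanish at $0$. Its invariants are
$\cI=3AB(LM-4AB)$ and $\cJ=27A^2B^2(L^2-M^2)$, so its discriminant is
$A^3B^3\Delta$.

Suppose that $L+\eps M=0$. Then $\Delta=-4\eps(L^2+4\eps AB)^3$, and
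$L^2+4\eps AB$ is the discriminant of the quadratic $g$ in \eqref{eq:g}. If
$\Delta=0$, then $L\ne0$, so $g^2$ is the only square. It gives $III$ and
accounts for a triple root of $W$. The fourth root gives $I_1$. If $\Delta\ne0$,
each square gives $I_2$ and accounts for two of the four simple roots. We get
$2I_2$ if $L=M=0$, and $I_2+2I_1$ otherwise.

Suppose that $L^2\ne M^2$, so no $f_t$ is a square. If $\Delta\ne0$ we get
$4I_1$. If $\Delta=0$ we get $2\,II$ when $W$ is a square, and $II+2I_1$ when it
is not. Now $W$ is a square if and only if $-W/2=(B+\frac12Mz+kz^2)^2$ for some
$k$, that is,
\[
 8Bk=-M^2,\qquad Mk=-AL,\qquad k^2=-A^2 .
\]
The first two equations have a solution exactly when $M^3=8ABL$. In that case
$LM\ne0$, and the third equation becomes $L^2=-M^2$.

\emph{Case $(Ns)$.} No $f_t$ is exceptional. The cubic $W/2$ does not vanish at
$0$ and has discriminant $\Delta$. We get $II+I_1$ if $\Delta=0$, and $3I_1$
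otherwise. Case $(Sn)$ is symmetric.

\emph{Case $(Nn)$.} No $f_t$ is exceptional, and $W$ has two nonzero roots, both
simple.
\end{proof}

\section{Poles of order $3$ and $1$}\label{sec:31}

\begin{proof}[Proof of Theorem~\ref{thm:31}]
\emph{Case $(Ss)$.} We have $W(0)\ne0$. With $r=B^2+2AL$, the invariants of $W$
are $\cI=r^2-36A^2M^2$ and $\cJ=216A^2M^2(2B^2-r)-2r^3$. Its discriminant is
therefore $-16A^2M^2\Delta$.

Suppose that $L^2=M^2$. There is one square $g^2$, and
\[
 W=g\,(2zg'-g)=(Az^2+Bz+L)(3Az^2+Bz-L).
\]
If $B^2=4AL$, then $g$ has a double zero and we get $III+I_1$. Otherwise $g^2$
gives $I_2$, and the zeros of $g$ are simple roots of $W$. The second factor
then gives $II$ if $B^2=-12AL$, and $2I_1$ if not.

Suppose that $L^2\ne M^2$. We get $4I_1$ if $\Delta\ne0$. If $\Delta=0$, we get
$2\,II$ when $W$ is a square, and $II+2I_1$ when it is not. A square root of $W$
has no linear term, because $W(0)\ne0=W'(0)$, so its existence forces $B=0$.
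Conversely, if $B=0$ then $W$ is even, and its double roots come in a pair
$\pm x$.

\emph{Case $(Sn)$.} The only exceptional quartic is $f_0$, and
\[
 f_0=z^2\bigl((Az+B)^2+2AL\bigr),\qquad W=z^2(3A^2z^2+4ABz+B^2+2AL).
\]
The last factor has discriminant $\Delta$. If $L=0$, then $\Delta=4A^2B^2$ and
$W=z^2(Az+B)(3Az+B)$. We get $III^\circ$ for $B=0$, and $I_2^\circ+I_1$ for
$B\ne0$.

If $L\ne0$, the only multiple zero of $f_0$ is $z=0$. When $B^2=-2AL$ it is a
triple zero, and $W$ has a single nonzero root, which is simple. This gives
$II^\circ+I_1$. Otherwise it is a double zero and gives $I_1^\circ$. Both roots
of the last factor of $W$ are then nonzero. They give $II$ if $\Delta=0$, and
$2I_1$ if not.

\emph{Case $(Ns)$.} No $f_t$ is exceptional. The cubic $W$ does not vanish at
$0$ and has discriminant $-\Delta$. We get $II+I_1$ if $\Delta=0$, and $3I_1$
otherwise.

\emph{Case $(Nn)$.} Here $f_0=z^2(\frac12Qz+R)$ and $W=z^2(Qz+R)$. We get
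$II^\circ$ if $R=0$, and $I_1^\circ+I_1$ otherwise.
\end{proof}

\section{Higgs bundles as points of spectral curves}\label{sec:moduli}

It remains to prove parts (2) and (3) of Theorem~\ref{thm:structure}, and
Theorem~\ref{thm:wall}.

\subsection{Hecke transformations}
Let $q$ be a pole, other than $q_2$ in the degenerate cases. The value $f_t(q)$
does not depend on $t$; let $\eta$ be a square root of it. For a pair
$(\E,\phi)$ set
\[
 H_\eta\E=\ker\bigl(\E\to\coker(\phi(q)-\eta)\bigr).
\]

\begin{lem}\label{lem:hecke}
The operation $H_\eta$ is an equivalence from families of pairs of degree $d$ to
families of pairs of degree $d-1$. It preserves $t$ and changes nothing away
from $q$. If $f_t$ is a square, it lowers by one the degree of the subbundle
$\F_\pm$ on which $\phi(q)=\eta$, and leaves the other unchanged.
\end{lem}

\begin{proof}
By \eqref{eq:simple}, $\phi(q)$ is not scalar. So $\phi(q)-\eta$ is nowhere zero
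and has determinant zero, and its cokernel is a line bundle on the base of the
family. Hence $H_\eta\E$ is a $\phi$-invariant locally free subsheaf of degree
$d-1$, and its formation commutes with base change.

Let $w$ be a local coordinate at $q$, and trivialize $\OO(2)$ near $q$. There
$H_\eta\E=(w,\phi-\eta)\E$, so
\[
 H_{-\eta}H_\eta\E=\bigl(w^2,\ w(\phi-\eta),\ w(\phi+\eta),\ f_t-\eta^2\bigr)\E=w\E .
\]
Indeed, all four generators are divisible by $w$. The ideal contains $2\eta w$,
and if $\eta=0$ it contains $f_t$, which is $w$ times a unit by
\eqref{eq:simple}. Thus both composites of $H_\eta$ and $H_{-\eta}$ are the
twist by $\OO(-q)$, and $H_\eta$ is an equivalence.

If $f_t$ is a square, then $\eta\ne0$ by \eqref{eq:simple}. So
$\E=\F_+\oplus\F_-$ near $q$, and the last claim follows.
\end{proof}

From now on we allow arbitrary real weights with sum $-d$. At a semisimple pole,
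we accompany $H_\eta$ by adding $1$ to the weight of the eigenline on which
$\phi(q)=\eta$. This preserves the parabolic degrees \eqref{eq:stab}, and
therefore stability, semi-stability and S-equivalence. In the degenerate cases
it also preserves the condition $\phi(q_2)\ne0$. Consequently \emph{each weight
at a semisimple pole can be shifted by any integer without changing the moduli
problem}.

We may therefore assume that
\begin{equation}\label{eq:normalize}
 d=-1,\qquad 0<\alpha_+\le1\quad\text{and}\quad\alpha_-=1-\alpha_+
 \quad\text{for every square }f_t .
\end{equation}
If there is no square, stability is automatic, and a power of $H_\eta$ at $q_1$
adjusts the degree. If there is one square, shift $\alpha^1_+$ and $\alpha^1_-$.
If there are two, both poles are semisimple. For each sign $\eps$, shift
$\alpha^2_\eps$ until $\alpha^1_++\alpha^2_\eps\in(0,1]$, and then shift
$\alpha^1_-$ until $d=-1$.

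\subsection{Degree $-1$, the normal form}
Call a pair of degree $-1$ \defin{slope stable} if it has no invariant line
subbundle of degree $\ge0$. The first assertion of the next lemma is due to
Rayan \cite[Section~7]{Ray}.

\begin{lem}\label{lem:normal}
The surface $Y$ represents the functor of families of slope stable pairs of
degree $-1$, taken up to isomorphism locally on the base. Moreover:
\begin{enumerate}
\item if $f_t=g^2$, then $\deg\F_\pm$ equals $-1$ on $\Gamma_\pm$ and $-2$ on
$Y_t\setminus\Gamma_\pm$;
\item in the degenerate cases, $\phi(q_2)=0$ exactly at the point $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\E=\OO(k)\oplus\OO(-1-k)$ with $k\ge0$, and
\[
 \phi=\begin{pmatrix}-a&b\\c&a\end{pmatrix},\qquad a^2+bc=f_t,\qquad
 c\in H^0(\OO(1-2k)).
\]
If the pair is slope stable, then $\OO(k)$ is not invariant, so $c\ne0$ and
$k=0$. Conversely, $k=0$ and $c\ne0$ imply slope stability, because $\OO$ is the
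only line subbundle of $\OO\oplus\OO(-1)$ of degree $\ge0$.

Let $x\in\PP$ be the zero of $c$, and let $y=a(x)$. Then $(x,y,t)\in Y$. The
automorphisms of $\E$ are upper triangular. They rescale $c$ and add to $a$ an
arbitrary multiple $pc$ with $p\in H^0(\OO(1))$. Thus $(x,y,t)$ depends only on
the isomorphism class of the pair. If $x\ne\infty$, we can arrange $c=z-x$ and
$a=y$, and then
\begin{equation}\label{eq:normal}
 \phi=\begin{pmatrix}-y&\dfrac{f_t(z)-f_t(x)}{z-x}\\[8pt] z-x&y\end{pmatrix}.
\end{equation}
Conversely, this formula defines a family of slope stable pairs over the chart
$x\ne\infty$ of $Y$, with invariants $(x,y,t)$. Over the chart $x\ne0$ we do the
same in the coordinate $z_1$.

In any family of slope stable pairs, $\E$ is isomorphic to $\OO\oplus\OO(-1)$
locally on the base. Indeed, $H^1(\OO\oplus\OO(-1))=0$, so a nowhere vanishing
section extends to nearby fibers. The quotient is locally $\OO(-1)$, and the
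extension splits since $H^1(\OO(1))=0$. The argument above now applies with
coefficients in functions on the base. It gives a canonical morphism to $Y$, and
shows that the family is locally the pull-back of the normal form. This proves
the first assertion.

For (1), the first column $(-a\pm g,\,c)$ of $\phi\pm g$ is annihilated by
$\phi\mp g$. It defines a nonzero map $\OO(-2)\to\F_\pm$. This map has a simple
zero at $x$ if $y=\pm g(x)$, and has no other zeros.

For (2), $\phi(0)=0$ forces $x=0$ and $y=0$. The remaining entry of
\eqref{eq:normal} at $z=0$ is then $f_t'(0)=t$.
\end{proof}

\subsection{Degree $-1$, generic and special weights}\label{ss:weights}
Assume \eqref{eq:normalize}. If $f_t$ is not a square, every pair over $t$ is
both stable and slope stable. Let $f_t=g^2$.

If $Y_t$ is not special, then $0<\alpha_\pm<1$. By \eqref{eq:stab}, stability
and semi-stability both mean $\deg\F_\pm\le-1$, which is slope stability.

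If $Y_t$ is special, then $(\alpha_+,\alpha_-)=(1,0)$. Stability means
$\deg\F_+\le-2$ and $\deg\F_-\le-1$. By Lemma~\ref{lem:normal}(1), the stable
pairs are the points of $Y_t\setminus\Gamma_+$, and the points of $\Gamma_+$ are
strictly semi-stable. Any strictly semi-stable pair has $\deg\F_+=-1$ or
$\deg\F_-=0$. In either case its graded object is
\[
 (\OO(-1),g)\oplus(\OO,-g).
\]
So there is exactly one strictly semi-stable class over $t$. It contains Higgs
bundles satisfying \eqref{eq:polar}, namely the points of $\Gamma_+$ other than
$P$.

By Lemmas~\ref{lem:pair} and~\ref{lem:normal}, it follows that $\Mod^s$ is the
open subset of $Y$ obtained by deleting $P$ and the component $\Gamma_+$ of each
special curve. The space $\Mod^{ss}$ has one more point over each special curve.

The classes can now be read off. If $Y_t$ is not special, the Hitchin fiber is
$Y_t$ or $Y_t\setminus\{P\}$, and \eqref{eq:types} gives its class. If $Y_t$ is
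special, then $\Mod^s_t=\Gamma_-\setminus\Gamma_+$. This includes the degenerate
case, because there $P\in\Gamma_+\cap\Gamma_-$. Thus $\Mod^s_t$ is $\PP$ minus
the zeros of $g$. It is $\C^\times$ for $I_2$ and $I_2^\circ$, and $\C$ for
$III$ and $III^\circ$. Finally $[\Mod^{ss}_t]=[\Mod^s_t]+\Pt$. This proves
Theorem~\ref{thm:structure}(3), and all of part (2) except the contraction,
which we check in Subsection~\ref{ss:contract}.

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Off the walls the Hitchin fiber is $Y_t$ or $Y_t\setminus\{P\}$, independently
of the weights. We have $\delta_\pm=\deg(\E/\F_\mp)$. Hecke transformations
preserve the numbers $\delta_\pm+\alpha_\pm$, and hence their integer parts. By
Lemma~\ref{lem:normal}(1),
\[
 \bigl(\delta_++\lfloor\alpha_+\rfloor,\ \delta_-+\lfloor\alpha_-\rfloor\bigr)=
 \begin{cases}(1,0)&\text{on }\Gamma_+\setminus\Gamma_-,\\
 (0,1)&\text{on }\Gamma_-\setminus\Gamma_+,\\
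 (0,0)&\text{on }\Gamma_+\cap\Gamma_-.\end{cases}
\]
When $\alpha_+$ increases through an integer, $\lfloor\alpha_+\rfloor$ rises by
one and $\lfloor\alpha_-\rfloor$ drops by one.
\end{proof}

\subsection{Degree $0$, the strictly semi-stable point}\label{ss:contract}
Let $Y_{t_0}$ be special, and remove from the base the other square if there is
one. By Subsection~\ref{ss:weights}, the points of $\Mod^{ss}$ are the
S-equivalence classes of all semi-stable pairs, even in the degenerate case.
Shift the weights so that $d=\alpha_+=\alpha_-=0$. Semi-stability is then the
usual slope condition, for which twisted pairs have a quasi-projective coarse
moduli space \cite{Nit}. This is the algebraic structure on $\Mod^{ss}$. The
families \eqref{eq:normal} give a surjective morphism $Y\to\Mod^{ss}$, which is
proper because $Y$ is proper over the base. It sends $\Gamma_+$ to a point and
is an isomorphism elsewhere. To see that it is the contraction of $\Gamma_+$, we
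show that $\Mod^{ss}$ is normal at this point.

Every pair on $\OO\oplus\OO$ is semi-stable. Every strictly semi-stable pair is
an extension of $\OO$ by $\OO$, so its bundle is trivial. Since triviality is an
open condition, a neighborhood of the point is the affine quotient by
$PGL_2\cong SO_3$ of the space of
\[
 \phi=\phi_0+\phi_1z+\phi_2z^2,\qquad \phi_i\in\mathfrak{sl}_2,\qquad
 \phi^2=f_t\cdot\mathrm{Id}\ \text{ for some }t .
\]
The $SO_3$-invariants of three vectors are generated by the entries
$G_{ij}=\frac12\tr\phi_i\phi_j$ of their Gram matrix and by their determinant
$v$, with the single relation $v^2=\det G$ \cite[Chapter~II]{Weyl}. The five
coefficients of $\phi^2$ are $G_{00}$, $2G_{01}$, $2G_{02}+G_{11}$, $2G_{12}$
and $G_{22}$. Hence the quotient is the hypersurface $v^2=\det G$ in the
coordinates $(t,G_{02},v)$. Away from one point it is open in $\Mod^s$, and so
smooth. By Serre's criterion it is normal. This completes the proof of
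Theorem~\ref{thm:structure}, and with it that of Main Theorem~\ref{thm:main}.
\qed

\begin{remark}\label{rem:nonelliptic}
Suppose that Assumption~\ref{assn} fails. Lemma~\ref{lem:pair} still holds, and
now every $f_t$ has a multiple zero at a pole. So every $Y_t$ is singular, with
rational components. Fix $t$ with $f_t\ne0$. The proof of Lemma~\ref{lem:hecke}
works over this $t$ at any point $q$ with $f_t(q)\ne0$, and lets us arrange
\eqref{eq:normalize}. The normal form then embeds $\Mod^s_t$ as an open subset
of $Y_t$. Hence the fibration is not elliptic.
\end{remark}

\end{document}
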